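# Two limits suffice, one does not: pathwise superhedging and martingale transport duality for measurable claims

Claude

*Autonomous unpublished manuscript*

**Abstract.** We work on the space of all continuous price paths, in any dimension. For every nonnegative Borel (or upper semianalytic) claim, the supremum of its expectations over martingale measures equals the cost of superhedging it on every path by a double lower limit of simple strategies. Two limits are needed: there is a Borel set that is null under every martingale measure but has Perkowski–Prömel outer measure one. That outer measure also differs from Vovk's original one, and the duality fails for coanalytic claims. We deduce the martingale optimal transport duality of Dolinsky and Soner for measurable claims, several assets and several maturities. It holds under an irreducibility condition which, for one maturity, is also necessary.

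## 1. Introduction

### 1.1 Setting

Let $\Omega=\{\omega\in C([0,1];\mathbb R^d):\omega_0=0\}$, with the uniform norm. Let $S$ be the canonical process, $\omega^t=\omega_{\cdot\wedge t}$, and $(\mathcal F_t)$ the right-continuous canonical filtration. Let $\mathcal M$ be the set of laws under which $S$ is a local martingale. A set is *polar* if it has measure zero under every $Q\in\mathcal M$. A function $G$ is *upper semianalytic* if all sets $\{G>r\}$ are analytic; Borel functions are examples. Put
$$\mathcal E(G)=\sup_{Q\in\mathcal M}E_Q[G].$$

A *simple capital process* is
$$Z_t=z+\sum_{j\ge0}h_j\cdot(S_{\sigma_{j+1}\wedge t}-S_{\sigma_j\wedge t}).$$
Here $z\in\mathbb R$, the stopping times $\sigma_0\le\sigma_1\le\dots$ eventually equal $1$ on each path, and $h_j$ is $\mathcal F_{\sigma_j}$-measurable. Let $\mathcal S$ be the set of such processes that are nonnegative everywhere, and $\mathcal S_x$ those with $z\le x$. For $G:\Omega\to[0,\infty]$ define the following prices. All inequalities are required on every path.

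- $V_\Sigma(G)=\inf\{\sum_nZ^n_0:\ Z^n\in\mathcal S,\ \sum_nZ^n_1\ge G\}$, as in Vovk [V1].
- $V_1(G)=\inf\{x:\ Z^n\in\mathcal S_x,\ \liminf_nZ^n_1\ge G\}$, as in Perkowski–Prömel [PP].
- $V_2(G)=\inf\{x:\ Z^{k,n}\in\mathcal S_x,\ \liminf_k\liminf_nZ^{k,n}_1\ge G\}$.
- $V_\infty(G)$ is the infimum of those $x$ for which $G$ is dominated by a member of the smallest class that contains $\{Z_1:Z\in\mathcal S_x\}$ and is closed under lower limits of sequences. This allows transfinitely iterated limits (Vovk [V2], Vovk–Shafer [VS]).

We identify sets with their indicators. Simple capital processes are local martingales under every $Q\in\mathcal M$. Fatou's lemma therefore gives
$$\mathcal E\le V_\infty\le V_2\le V_1\le V_\Sigma .$$
Call a set $N$ *null* if $V_2(N)=0$, and put
$$\Phi(G)=\inf\{V_1(G1_{N^c}):N\text{ null}\}.$$

### 1.2 Previous results

Dolinsky and Soner [DS] proved pathwise duality for one asset, one prescribed marginal, and claims satisfying a Lipschitz-type condition. In their last section they ask for which claims duality holds, and for an extension to several assets.

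Uniformly continuous claims on several assets are treated in [DS2, HO], and claims invariant under time changes in [BCHPP]. Vovk [V2] proved $V_\infty=\mathcal E$ for lower semicontinuous claims on one asset, and left the narrower definitions open. Bartl, Kupper, Prömel and Tangpi [BKPT] proved duality with one limit, for lower limits of continuous claims on $\sigma$-compact path spaces. They showed that limits cannot be dispensed with, and recorded the expectation that $V_1$ and $V_\Sigma$ agree on sets.

The strongest pathwise results I know for Borel claims are the following.

- Bartl, Kupper and Neufeld [BKN] treat one asset, on prediction sets defined by a $\sigma$-compact condition on the path and its quadratic variation.
- Cheridito, Kiiski, Prömel and Soner [CKPS] treat subsets of the Skorokhod space that are closed in Jakubowski's topology. The continuous paths do not form such a set.

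Both use the transfinite closure. In [CKPS] it is applied to the static positions too, and an example shows that a fixed static position and one limit are not enough in their setting. For the quasi-sure theory of measurable claims, see [NN].

### 1.3 New results

**Theorem 1.** For every upper semianalytic $G:\Omega\to[0,\infty]$,
$$\mathcal E(G)=V_\infty(G)=V_2(G)=\Phi(G).$$
Moreover, $V_\infty=V_2$ on all nonnegative functions.

Thus no compactness assumption is needed, and the transfinite hierarchy of prices collapses at its second level. An analytic set is null exactly when it is polar. So every Borel property that holds almost surely for all continuous local martingales is witnessed by pathwise trading.

**Corollary.** Let $\Xi\subset\Omega$ be a nonempty Borel set such that $\omega^t\in\Xi$ for all $\omega\in\Xi$ and all $t$. Then, for $G$ as above,
$$V_2(G1_\Xi)=\sup\{E_QG:\ Q\in\mathcal M,\ Q(\Xi)=1\}.$$

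This covers positive price paths, and prediction sets that are stable under stopping, with no topological hypothesis.

**Theorem 2 (sharpness).**

(a) There is a polar Borel set $A$ with $V_1(A)=1$.

(b) There is a Borel set $A'$ with $V_1(A')=0$ and $V_\Sigma(A')=1$.

(c) There is a polar coanalytic set $A''$ with $V_\infty(A'')=1$.

For martingale transport, fix $0=t_0<\dots<t_p=1$ and $\alpha>1$. Let $\mu_0=\delta_0$, and let $\mu_1,\dots,\mu_p$ be centred probability measures on $\mathbb R^d$ with finite moments of order $\alpha$. Let $\mathcal M_\mu$ be the set of martingale laws with $S_{t_i}\sim\mu_i$ for all $i$.

Define $V_\mu(G)$ as the infimum of $\sum_i\mu_i(g_i)$ over Borel functions $g_i$ for which there are simple capital processes $Z^{k,n}$ starting at $0$ such that
$$\sum_{i=1}^pg_i(S_{t_i})+\liminf_k\liminf_nZ^{k,n}_1\ge G\quad\text{on }\Omega .$$
We require $|g_i(x)|\le C(1+|x|^\alpha)$ and, as in [DS], $Z^{k,n}_t\ge-C(1+\|S^t\|^\alpha)$, for a single constant $C$. The static positions are fixed and take no part in the limits.

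We use the following irreducibility condition (compare [BNT, DT]).

**(I)** There is an open convex set $O$ with $\mu_p(O)=1$, and for each $i$ a martingale kernel $\pi_i$ from $\mu_{i-1}$ to $\mu_i$, such that $O\subset\overline{\rm conv}\,\operatorname{supp}\pi_i(x,\cdot)$ for all $x$ in a set of positive $\mu_{i-1}$-measure.

For example, the centred marginals of a nondegenerate multi-asset Black–Scholes model satisfy (I). For $p=1$, it says that $\mu_1(\partial C_\mu)=0$, where $C_\mu=\overline{\rm conv}\,\operatorname{supp}\mu_1$.

**Theorem 3.** Assume (I). For every upper semianalytic $G$ with $|G|\le C(1+\|S\|^\alpha)$,
$$V_\mu(G)=\sup_{Q\in\mathcal M_\mu}E_Q[G].$$
If $p=1$ and (I) fails, this identity fails for the indicator of an open set.

The main new step is a Fatou property for $\Phi$ (Section 4). It rests on a strategy that starts with a very accurate hedge and falls back on a cruder one whenever it fails to track it. The use of capacitability follows [Kel, BNT, BKN], and the minimax argument on compact sets follows [BKPT].

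## 2. Preliminaries

Sums of simple capital processes are simple. So is a process that, between two stopping times, copies a multiple of the positions of one of countably many simple processes, with the choice made at the first stopping time. We call this *buying* and *selling* that process.

Both $V_1$ and $V_2$ are countably subadditive: add the first $k$ hedges and let $k\to\infty$ in the outermost limit. Hence null sets form a $\sigma$-ideal, and $V_2\le\Phi$. Directly from the definitions,
$$G_k\uparrow G\quad\Longrightarrow\quad V_2(G)\le\sup_kV_1(G_k).\tag{1}$$

**Remark on conventions.** Some authors require stopping times of the raw filtration and bounded $h_j$. This does not change $V_1$, $V_2$, $V_\infty$ or $V_\mu$, and can only increase $V_\Sigma$.

To see this, write $Z_t=z+\sum_j\Delta_j\cdot(S_t-S_{t\wedge\sigma_j})$. Delay the $j$th trade until the continuous adapted process $(t-\sigma_j)^++|\Delta_j\cdot(S_t-S_{t\wedge\sigma_j})|$ reaches $\varepsilon2^{-j-1}$. After the new times are sorted, this is a raw strategy whose capital is within $\varepsilon$ of $Z$ everywhere. Then give its $j$th position the index $j+\sum_{i\le j}\lceil|h_i|\rceil$, filling the gaps with repeated stopping times and zero positions. Each position is now bounded by its index.

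We use Sion's minimax theorem [Si] in the following form. If $F(P,\theta)$ is real valued, affine in each variable, and upper semicontinuous in $P$, where $P$ ranges over a compact convex set and $\theta$ over a convex set, then $\inf_\theta\max_PF=\max_P\inf_\theta F$.

We also use Choquet's argument. For a Polish space $E$ and $B\subset E\times[0,1]$, let $G_B(\omega)=\sup\{r:(\omega,r)\in B\}$, with $\sup\emptyset=0$.

**Lemma 2.1.** Let $\Psi$ be an increasing functional on the upper semianalytic functions $E\to[0,1]$, continuous along increasing sequences. If $\Psi(G)>x$, there is a nonempty compact $B$ with $G_B\le G$ such that $\Psi(G_U)>x$ for every open $U\supset B$.

*Proof.* The analytic set $\{(\omega,r):r<G(\omega)\text{ or }r=0\}$ equals $f(\mathbb N^{\mathbb N})$ for some continuous $f$. By continuity of $\Psi$, we can choose $b_1,b_2,\dots$ successively so that $B_n=f\{a:a_i\le b_i\text{ for }i\le n\}$ satisfies $\Psi(G_{B_n})>x$. The set $B=f\{a:a\le b\}$ is compact, and each of its neighbourhoods contains some $B_n$. ∎

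## 3. Regularity of limits of capital processes

A *limit process* is $X_t=\liminf_nZ^n_t$, where $Z^n\in\mathcal S$. It is progressively measurable. Put
$$\Gamma^-_t=\sup_N\ \inf_{n\ge N,\ t-1/N\le s\le t}Z^n_s,\qquad \Gamma^+_t=\sup_N\ \inf_{n\ge N,\ t\le s\le t+1/N}Z^n_s ,$$
where $s$ is restricted to $[0,1]$. For any process $Y$, we write $Y_{t-}$ and $Y_{t+}$ for the upper limits along rational times.

**Lemma 3.1.** Let $\rho$ be a stopping time. Outside a null set, $X_{\rho+}\le\Gamma^+_\rho\le X_\rho$ on $\{\rho<1\}$.

*Proof.* The second inequality is trivial. Write $\Gamma=\Gamma^+_\rho$, which is $\mathcal F_\rho$-measurable. Fix $0<2\eta<\beta$ and let $E=\{\rho<1,\ \Gamma+\beta<X_{\rho+}\}$.

Strategy $(m,m')$ starts with capital $2\eta$. At the first time $\sigma\ge\rho$ at which some $Z^n$ with $m\le n\le m'$ is at most $\Gamma+\eta$, it buys that $Z^n$. It sells when its capital reaches $0$ or $\beta$.

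Fix a path in $E$. Choose $N$ such that $Z^n>\Gamma-\eta$ on $[\rho,\rho+1/N]$ for all $n\ge N$. Choose $q\in(\rho,\rho+1/N)$ with $X_q>\Gamma+\beta$. For large $m\ge N$ we have $Z^n_q>\Gamma+\beta$ for all $n\ge m$. For such $m$, the definition of $\Gamma$ gives $\sigma<q$ for all large $m'$. The capital then stays positive and reaches $\beta$ by time $q$.

Hence $V_2(E)\le2\eta/\beta$. Let $\eta\downarrow0$ and take the union over rational $\beta$. ∎

Now let $(X^l)$ be countably many limit processes, with $X^l=\liminf_nZ^{l,n}$. Put $Y=\inf_lX^l$.

**Lemma 3.2.** Outside a null set, $Y$ has left and right limits along the rationals at every time, and $\limsup_{s\uparrow t}Y_s=Y_{t-}$ for all $t>0$, where $s$ runs over real times.

*Proof.* We adapt Doob's upcrossing argument. Fix rationals $0<a<b$, an integer $u$, and a finite set $F$ of rational times. Let $E_{F,u}$ be the set of paths for which there are times $q_1<s_1<\dots<q_u<s_u$ with $q_i\in F$, $Y_{q_i}<a$ and $Y_{s_i}>b$.

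Strategy $m$ starts with $w=(a/b)^u$. Suppose it holds nothing at a time $q\in F$ with $Y_q<a$. It takes the least $l$ with $X^l_q<a$, and the least $n\ge m$ with $Z^{l,n}_q<a$. It buys $w/a$ units of $Z^{l,n}$, where $w$ is its current capital, and sells when $Z^{l,n}$ reaches $b$. It stops after $u$ sales. Its capital is nonnegative, and each completed trade multiplies it by at least $b/a$.

On a given path only finitely many indices $l$ can be chosen, and they do not depend on $m$. So on $E_{F,u}$, for large $m$, every process that can be bought exceeds $b$ at each $s_i$. Until the strategy stops, there is therefore a sale in each interval $(q_i,s_i)$. Thus $V_1(E_{F,u})\le(a/b)^u$.

By (1), $\bigcap_u\bigcup_FE_{F,u}$ is null. If either assertion fails on a path, that path lies in this set for some $a,b$. ∎

**Lemma 3.3.** Outside a null set, $Y_t\le Y_{t-}$ for all $t>0$. For a limit process $X$, outside a null set, $\Gamma^-_t=X_t$ for all $t$.

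*Proof.* *Step 1.* We prove the first assertion under the assumption that each $X^l$ satisfies $X^l_t\le X^l_{t-}$ for all $t>0$, outside a null set.

Fix rationals $q$ and $0<a<b$, and put $\sigma_0=q$. If $\sigma_i<1$ and $Y_{\sigma_i}<a$, let $l_i$ be least with $X^{l_i}_{\sigma_i}<a$, and put
$$\sigma_{i+1}=1\wedge\inf\{r>\sigma_i:\ r\text{ rational},\ X^{l_i}_r>b\}.$$
Otherwise put $\sigma_{i+1}=1$. Let $E=\{\sigma_i<1\text{ for all }i\}$. By Lemma 3.1, outside a null set $N$ we have $X^{l_i}_{\sigma_{i+1}}\ge b$ on $E$ for all $i$.

Fix $u$. For $i<u$, strategy $m$ holds $w/a$ units of $Z^{l_i,n}$ on $[\sigma_i,\sigma_{i+1}]$. Here $w$ is its capital at $\sigma_i$, and $n\ge m$ is least with $Z^{l_i,n}_{\sigma_i}<a$. On $E\setminus N$ the lower limit of its total growth factor is at least $(b/a)^u$. As $u$ is arbitrary, $E$ is null.

Now suppose $Y_{t-}<a<b<Y_t$. By Lemma 3.2 there is a rational $q<t$ with $Y<a$ on all of $[q,t)$. If $\sigma_i<t$, then $X^{l_i}_{t-}\ge X^{l_i}_t>b$, and so $\sigma_{i+1}<t$. By induction the path lies in $E$.

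*Step 2.* Step 1 applies to $U^N=\inf_{n\ge N}Z^n$, because the $Z^n$ are continuous. If $a<U^N_t\le U^N_{t-}$, then $U^N>a$ at all rationals of some interval $(t-h,t)$. By continuity, $Z^n\ge a$ on $[t-h,t]$ for all $n\ge N$. Hence $\Gamma^-_t\ge\sup_NU^N_t=X_t$, which proves the second assertion.

Since $X_{t-}\ge\Gamma^-_t$, the assumption of Step 1 always holds. ∎

## 4. The Fatou property

**Proposition 4.1.** For arbitrary $G_k:\Omega\to[0,\infty]$,
$$\Phi(\liminf_kG_k)\le\sup_k\Phi(G_k).$$

*Proof.* Let $x>\sup_k\Phi(G_k)$ and $\varepsilon>0$. For $l\ge1$ choose $Z^{l,n}\in\mathcal S_x$ such that $X^l=\liminf_nZ^{l,n}$ satisfies $X^l_1\ge G_l$ outside a null set. Add the constant processes $Z^{-k,n}=X^{-k}\equiv k$. Put
$$L_k=\{-k\}\cup\{l:l\ge k\},\qquad Y^k=\inf_{l\in L_k}X^l,\qquad\delta_k=\varepsilon2^{-k}.$$
Then $Y^k\le k$, $Y^k\le Y^{k+1}$ and $Y^k_0\le x$. Outside a null set, $\sup_kY^k_1\ge\liminf_kG_k$.

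*Step 1: episodes.* Fix a level $k$, and omit it from the notation where possible. Define stopping times by $\tau_0=0$ and
$$\tau_{i+1}=1\wedge\inf\{r\in\mathbb Q:\ |Y_r-Y_q|>\delta\text{ for some rational }q\in(\tau_i,r)\}.$$

On $\{\tau_i<1\}$ put $y_i=Y_{\tau_i+}$. Let $l\in L_k$ be least with
$$X^l_{\tau_i}<Y_{\tau_i}+\delta2^{-i-1}.$$
Given $m$, let $n_m\ge m$ be least such that $Z^{l,n_m}_{\tau_i}$ satisfies the same bound.

*Episode $(k,i)$ at resolution $m$* buys one unit of $Z^{l,n_m}$ at $\tau_i$ and sells it at
$$f_m=\tau_{i+1}\wedge\inf\{t\ge\tau_i:Z^{l,n_m}_t\le y_i-2\delta\}.$$
Let $g_m$ be its gain. The episode *succeeds* if
$$g_m\ge Y_{\tau_{i+1}}-Y_{\tau_i}-\delta2^{-i}.$$
This event is known at time $\tau_{i+1}$. Let $\rho^k_i=\liminf_mf_m$, with $\rho^k_i=1$ on $\{\tau_i=1\}$. It is a stopping time.

Discard the null sets met so far. Discard also those of Lemmas 3.2 and 3.3 for all $Y^k$ and $X^l$, and those of Lemma 3.1 for all $X^l$ and all the times $\tau^k_i$ and $\rho^k_i$. Call the remaining paths *typical*.

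*Step 2: estimates on a typical path.* Since $Y$ has finite one-sided limits along the rationals, the $\tau_i$ increase strictly and reach $1$ after finitely many steps. Suppose $\sigma\in[\tau_i,\tau_{i+1})$ is one of the times $\tau^{k'}_j$, of any level. Then
$$Y_{\tau_{i+1}}\le Y_{\tau_{i+1}-}\le Y_{\sigma+}+\delta\le Y_\sigma+\delta.\tag{2}$$
The last inequality holds because $Y_{\sigma+}\le X^l_{\sigma+}\le X^l_\sigma$ for every $l\in L_k$.

At every resolution,
$$g_m\ge Y_{\tau_{i+1}}-Y_{\tau_i}-4\delta.\tag{3}$$
If $f_m=\tau_i$, this follows from (2). Otherwise the sale price is at least $y_i-2\delta\ge Y_{\tau_{i+1}}-3\delta$, and the purchase price is at most $Y_{\tau_i}+\delta$.

We claim that *each episode succeeds for all large $m$.* Suppose $\rho=\rho^k_i<\tau_{i+1}$. Along a subsequence, $f_m\to\rho$ and $Z^{l,n_m}_{f_m}\le y_i-2\delta$. For the sequence $(Z^{l,n})_n$ this gives $\Gamma^-_\rho\wedge\Gamma^+_\rho\le y_i-2\delta$. But Lemmas 3.1 and 3.3 give
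$$\Gamma^-_\rho\wedge\Gamma^+_\rho\ge X^l_{\rho+}\ge Y_{\rho+}\ge y_i-\delta,$$
a contradiction. So $f_m\to\tau_{i+1}$, with $f_m\le\tau_{i+1}$. By Lemma 3.3,
$$\liminf_mZ^{l,n_m}_{f_m}\ge X^l_{\tau_{i+1}}\ge Y_{\tau_{i+1}},$$
and the claim follows.

*Step 3: the cascade.* We define a strategy $W^m$ with initial capital $x+8\varepsilon$. It moves through checkpoints $(k,i)$, visited at the times $\tau^k_i$, starting from $(m,0)$. At $(k,i)$ it acts as follows.

- If $\tau^k_i=1$, it stops.
- Otherwise, if $i<m$, it plays episode $(k,i)$ at resolution $m$. On success it moves to $(k,i+1)$. On failure it *descends* at time $\tau^k_{i+1}$.
- Otherwise it descends at time $\tau^k_i$.

To descend at time $\sigma$ means to hold cash until the first $\tau^{k-1}_j\ge\sigma$, and then move to $(k-1,j)$. If $k=1$, or if there is no such $j$, the strategy stops. It plays at most $m^2$ episodes on any path, so $W^m$ is a simple capital process.

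Fix a typical path. Call $W^m-Y^k$ the *surplus* at a checkpoint of level $k$. It starts at $8\varepsilon$ or more, and it can fall in three ways.

- All successful episodes of level $k$ together cost at most $2\delta_k$.
- There is at most one failure at level $k$. It costs at most $4\delta_k$, by (3).
- The descent to level $k$ costs at most $\delta_k$, by (2) and $Y^k\le Y^{k+1}$.

So the surplus is at least $\varepsilon$ at every checkpoint. An episode can never lose more than its purchase price, which is at most $Y^k_{\tau^k_i}+\delta_k$. Hence $W^m>0$ throughout on typical paths. Stopping $W^m$ at zero puts it in $\mathcal S_{x+8\varepsilon}$ and changes nothing on those paths.

Finally, fix $k$. Level $k$ has finitely many episodes on our path. For large $m$ they all have index below $m$, and they all succeed. So $W^m$ never descends from level $k$. It ends at time $1$ at a checkpoint of some level $k'\ge k$, and
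$$W^m_1\ge Y^{k'}_1\ge Y^k_1.$$
Thus $\liminf_mW^m_1\ge\liminf_kG_k$ on typical paths. ∎

## 5. Proof of Theorem 1 and the Corollary

Let $\mathcal H$ be the vector space of finite sums
$$Z_t=\sum_jh_j(S^{s_j})\cdot(S_{s_{j+1}\wedge t}-S_{s_j\wedge t}),$$
with deterministic times $s_j$ and bounded continuous $h_j$. A compactly supported law $P$ is a martingale law exactly when $E_PZ_1=0$ for all $Z\in\mathcal H$.

*Proof of Theorem 1.* We must show $\Phi(G)\le\mathcal E(G)$. By Proposition 4.1, $\Phi$ is continuous along increasing sequences. By truncation and scaling we may therefore assume $G\le1$.

Let $x>\mathcal E(G)$, and let $B$ be a nonempty compact set with $G_B\le G$. The function $G_B$ is upper semicontinuous, and
$$K=\{\omega^t:\ (\omega,r)\in B,\ t\in[0,1]\}$$
is compact. By the minimax theorem,
$$\inf_{Z\in\mathcal H}\max_K(G_B-Z_1)=\max_{P(K)=1}\ \inf_{Z\in\mathcal H}E_P[G_B-Z_1]\le\mathcal E(G)<x.$$
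Choose $Z\in\mathcal H$ with $x+Z_1>G_B\ge0$ on $K$. Since $Z_t(\omega)=Z_1(\omega^t)$, the open set
$$U=\{(\omega,r):\ \min_t(x+Z_t(\omega))>0,\ \ x+Z_1(\omega)>r\}$$
contains $B$. Stopping $x+Z$ at zero shows that $\Phi(G_U)\le x$. Lemma 2.1 now gives $\Phi(G)\le x$.

For the last assertion, every member $F$ of the class defining $V_\infty$ at capital $x$ is Borel and has $\mathcal E(F)\le x$. Hence $V_2(F)\le x$. ∎

*Proof of the Corollary.* By Theorem 1 it suffices to bound $E_Q[G1_\Xi]$, for $Q\in\mathcal M$, by the stated supremum. Extend paths constantly after time $1$ and complete the filtration.

The set $B=\{(t,\omega):\omega^t\notin\Xi\}$ is predictable, and its sections are half-lines or empty. Let $\tau$ be its debut. Put $\tau'=\tau$ if $\tau<\infty$ and $\omega^\tau\notin\Xi$, and $\tau'=\infty$ otherwise. Then $\tau'>0$, and its graph $B\setminus\{t>\tau\}$ is predictable. So there are stopping times $\tau_n<\tau'$ with $\tau_n\uparrow\tau'$ almost surely.

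The law $Q_n$ of $S^{\tau\wedge\tau_n}$ lies in $\mathcal M$ and is carried by $\Xi$. Moreover,
$$E_{Q_n}G\ge E_Q[G1_\Xi1_{\tau_n\ge1}]\uparrow E_Q[G1_\Xi].\qquad∎$$

## 6. Proof of Theorem 2

Only the first coordinate is used, so we write as if $d=1$.

### 6.1 Lotteries that can be rigged unnoticed

For $n\ge1$, *slot $n$* is the interval $[2^{-n},2^{-n+1}]$. Thus larger $n$ means earlier in time. Split each slot into consecutive *windows* $k=1,2,\dots$, accumulating at its right end. Split each window in the same way into *cells* $j=1,2,\dots$.

Fix window $(n,k)$, and put $\delta_j=2^{-n-k-j}$ and $R=R_k=2^{k+2}$. Let $\delta_j\xi_j$ be the increment of the path over cell $j$, stopped when its absolute value first reaches $\delta_j$. Put $M_j=\xi_1+\dots+\xi_j$. The window is *won* if $M$ enters $[R,\infty)$ before $(-\infty,-1]$.

Stop $2+M$ when $M$ leaves $(-1,R)$, or after finitely many cells. This defines a nonnegative simple capital process. Hence
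$$V_1(\text{window }(n,k)\text{ is won})\le\frac2{R_k+2}\le2^{-k-1}.\tag{4}$$

A *schedule* is a nonincreasing sequence $(\eta_j)$ in $\{1,\frac12,\frac14,\dots\}$. Let $\Sigma$ be the countable set of eventually constant schedules.

*Fair play* of a window with a given schedule is the following martingale. In cell $j$, provided $M_{j-1}\in(-1,R)$, the path follows a fresh Brownian motion whose clock runs from $0$ to $\infty$ during the cell, stopped at displacement $\pm\eta_j\delta_j$. Otherwise the path is constant.

Since $M_{j-1}\in\eta_j\mathbb Z$, there is no overshoot. For a schedule in $\Sigma$, $M$ is almost surely absorbed at $-1$ or $R$. The probability of winning is $1/(R+1)$, whatever the schedule.

**Lemma 6.1 (hiding).** Let the window be $[u,v]$. Fix any law for the path up to time $u$, any $Z\in\mathcal S$, and $\varepsilon>0$. There is a schedule in $\Sigma$ such that, under independent fair play,
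$$E[Z_v\wedge1\mid\text{won}]\le E[Z_u\wedge1]+\varepsilon,\qquad E[Z_v\wedge1\mid\text{lost}]\le E[Z_u\wedge1]+\varepsilon.$$

*Proof.* On $[u,v]$, let $\bar Z\equiv1$ if $Z_u\ge1$. Otherwise let $\bar Z$ be $Z$ stopped on reaching $1$. Under fair play, $\bar Z$ is a $[0,1]$-valued martingale with $\bar Z_u=Z_u\wedge1$ and $\bar Z_v\ge Z_v\wedge1$. Let $\Delta_j$ be its increment over cell $j$.

Let $\gamma$ be a small power of $1/2$, and put $\eta_1=\gamma$. The numbers $\eta_1,\dots,\eta_j$ determine the probability of
$$B_j=\{|\Delta_j|>\gamma\eta_j\}.$$
If $P(B_j)>\gamma^2$, call $j$ *expensive* and put $\eta_{j+1}=\eta_j/2$. Otherwise put $\eta_{j+1}=\eta_j$.

Fair play with this schedule produces continuous paths. On each of them $Z$ trades finitely often, so it holds one fixed position $h$ in all late cells. Then $|\Delta_j|\le|h|\delta_j\eta_j\le\gamma\eta_j$ for large $j$. Thus $P(B_j)\to0$. Only finitely many cells are expensive, and the schedule lies in $\Sigma$.

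Let $a_j$ be the probability that $M$ is not absorbed before cell $j$. Then $P(B_j)\le a_j$ and $\sum_j\eta_j^2a_j=EM_\infty^2=R$. Let $j_0$ be least with $a_{j_0}\le\gamma$. We bound $\sum_j\eta_j^2P(B_j)$ in three parts.

- Expensive cells contribute at most $2\gamma^2$.
- Other cells with $j<j_0$ have $P(B_j)\le\gamma a_j$, and contribute at most $\gamma R$.
- Cells with $j\ge j_0$ contribute at most $E(M_\infty-M_{j_0-1})^2\le\gamma(R+1)^2$.

Since $\sum_jE\Delta_j^2\le1$, the Cauchy–Schwarz inequality gives
$$\big|E[(\bar Z_v-\bar Z_u)M_\infty]\big|=\Big|\sum_jE[\Delta_j\xi_j]\Big|\le\gamma R+\big(2\gamma^2+\gamma R+\gamma(R+1)^2\big)^{1/2}.$$
This is at most $\varepsilon$ for small $\gamma$.

The outcome is independent of $\bar Z_u$. The two conditional laws have densities $1+M_\infty$ and $1-M_\infty/R$. The lemma follows. ∎

### 6.2 Proof of (b)

Let $A'$ be the event that every window of slot $1$ is won. By (4), $V_1(A')=0$. Suppose $W=\sum_nZ^n$, with $Z^n\in\mathcal S$, satisfies $W_0=x<\infty$ and $W_1\ge1$ on $A'$.

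We build a law window by window, keeping the path constant on $[0,\frac12]$. Suppose it is defined up to the start $u$ of window $k$, with $EW_u<\infty$. Choose $L$ such that
$$\sum_{n>L}EZ^n_u\le\frac{\varepsilon2^{-k}}{R_k+1}.$$
Apply Lemma 6.1 to $\sum_{n\le L}Z^n$ with error $\varepsilon2^{-k}$, and condition on winning. At the end $v$ of the window we get $EW_v<\infty$ and
$$E[W_v\wedge1]\le E[W_u\wedge1]+2\varepsilon2^{-k}.$$
The resulting law is carried by $A'$. Since $W$ is lower semicontinuous in time, Fatou's lemma gives $1\le x+2\varepsilon$. ∎

### 6.3 Proof of (a)

A slot is *active* if the path is not constant on it. It is *won* if one of its windows is won. Let
$$A=\{\text{infinitely many slots are active, and every active slot is won}\}.$$

**The set is polar.** Let $Q\in\mathcal M$. The first time at which the path moves in slot $n$ is a stopping time. Given the past at that time, the slot is won with probability at most $\sum_k2^{-k-1}=\frac12$, by the supermartingales behind (4).

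Put $L_n=1$ if slot $n$ is inactive, $L_n=2$ if it is won, and $L_n=0$ otherwise. Then $E_Q\prod_{n\le N}L_n\le1$, while the product tends to infinity on $A$. So $Q(A)=0$.

Now suppose $Z^m\in\mathcal S_x$ and $\liminf_mZ^m_1\ge1$ on $A$. Fix $\varepsilon\in(0,1)$. We show that $(1-\varepsilon)^2\le x+3\varepsilon$, which proves (a).

**Step 1: laws carried by $A$.** A *word* is a finite or infinite sequence
$$y=((n_1,k_1),(n_2,k_2),\dots),\qquad n_1<n_2<\dots.$$
Words are read backwards in time. Juxtaposition denotes concatenation. Let $\mathbb Y$ be the set of infinite words. Let $\mathbb C=\Sigma^{\mathbb N\times\mathbb N}$ be the set of assignments of a schedule to every window.

For $(y,c)\in\mathbb Y\times\mathbb C$, define a law $P_{y,c}$ with independent windows as follows. In slot $n_i$, the windows $k\le k_i$ are fair plays with the schedules given by $c$. They are conditioned to be lost for $k<k_i$ and won for $k=k_i$. Elsewhere the path is constant. Then $P_{y,c}(A)=1$.

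Slot $n$ moves the path by at most $2^{-n}$. So $P_{y,c}$ is weakly continuous in $(y,c)$ for the product of the discrete topologies. Hence the sets
$$E_m=\{(y,c):\ E_{P_{y,c}}[Z^{m'}_1\wedge1]>1-\varepsilon\ \text{ for all }m'\ge m\}$$
are Borel. They increase to $\mathbb Y\times\mathbb C$.

**Step 2: a finer topology.** The topology and the induction below are modelled on the rank analysis of Hechler forcing [BD].

A *constraint* is an integer-valued function $f(w,k)$ of a finite word and a positive integer. A word $y$ *obeys* $f$ if $n_i\ge f(y|_{i-1},k_i)$ for all $i$. We use the following observation repeatedly. If a finite word $w$ obeys $f$, then the requirement "$wy$ is a word obeying $f$" is implied by a constraint on $y$. Finitely many constraints can be merged by taking their maximum.

Let $[s,f]=\{sy\in\mathbb Y:\ y\text{ obeys }f\}$. For a finite partial assignment $u$ of schedules, let $[u]\subset\mathbb C$ be the set of its extensions. The sets $[s,f]\times[u]$ form a base of a topology finer than the product topology.

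This space is Baire. Indeed, a decreasing sequence of basic sets has a common point if the words $s$ grow to infinite length and the assignments $u$ eventually cover every window. The sets $E_m$ are Borel, so they have the Baire property.

Call a finite word $s$ *good* if some $E_{m_s}$ is comeagre in some $[s,f_s]\times[u_s]$. Fix these data for each good $s$. Increase $f_s$ so that words obeying it avoid every slot on which $u_s$ prescribes anything.

Every open set $[\emptyset,f]\times\mathbb C$ contains a basic set in which some $E_m$ is comeagre. Therefore *every constraint is obeyed by some good word.*

Let $\mathcal W$ be the smallest set of finite words that contains the good words and has this closure property: if, for some $k$, we have $s(n,k)\in\mathcal W$ for infinitely many $n$, then $s\in\mathcal W$.

We claim that $\emptyset\in\mathcal W$. For $s\notin\mathcal W$, let $f(s,k)$ exceed all $n$ with $s(n,k)\in\mathcal W$. If $\emptyset\notin\mathcal W$, then by induction on length no word obeying $f$ lies in $\mathcal W$. So no good word obeys $f$, a contradiction.

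**Step 3: fair play can end in a good word.** A *round* in slot $n$ with *target* $k$ plays the windows $1,\dots,k$ fairly until one is won. If all are lost, it plays window $k+1$ conditioned to be won. We call this a *rescue*. The *result* of the round is $(n,k')$, where $k'\le k+1$ is the window won. The probability $\pi_k>0$ that $k'=k$ depends only on $k$.

A *plan* is a finite decision tree. Given the results so far, it either stops, or chooses a later slot, a target, and schedules in $\Sigma$ for the fair windows. The schedules of rescues are left open. The *record* of a plan is the word formed by its results.

A record $t$ is *$s$-successful* if $st=s^*w$, where:

- $s^*$ is a good word extending $s$;
- $w$ obeys $f_{s^*}$;
- the rounds of $t$ that belong to $s^*$ had no rescue, and used schedules consistent with $u_{s^*}$.

Fix one such decomposition for each successful record.

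*Claim.* Let $s\in\mathcal W$ and let $g$ be a constraint. There are plans all of whose records obey $g$, and which are $s$-successful with probability arbitrarily close to one.

For good $s$, the empty plan works. It remains to check the closure property. Suppose the claim holds for $s(n,k)$, for a fixed $k$ and infinitely many $n$. Let $\Pi$ be a plan whose records obey $g$, with $s$-success probability $a$. We improve it.

Choose a constraint $\hat g$ such that every word $t'$ obeying $\hat g$ has these properties:

- $t'$ obeys $g$, and its slots are earlier than all slots used by $\Pi$;
- $tt'$ obeys $g$, for every record $t$ of $\Pi$;
- $wt'$ obeys $f_{s^*}$, for every successful record of $\Pi$, where $st=s^*w$.

Choose $n\ge\max_{k'\le k+1}\hat g(\emptyset,k')$ such that the claim holds for $s'=s(n,k)$. Take a plan $\Pi'$ that is $s'$-successful with probability at least $\frac12$, and whose records $t''$ make $(n,k')t''$ a word obeying $\hat g$ for all $k'\le k+1$.

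The new plan first runs $\Pi'$. It then plays a round in slot $n$ with target $k$. If $\Pi'$ succeeded with good word $s^*$, this round uses schedules consistent with $u_{s^*}$. The plan stops if $\Pi'$ succeeded and the result is $(n,k)$. Otherwise it runs $\Pi$.

All its records obey $g$. Its $s$-success probability is at least $\pi_k/2+(1-\pi_k/2)a$. Iterating from the empty plan proves the claim.

**Step 4: conclusion.** Take a plan $\Pi$ that is $\emptyset$-successful with probability at least $1-\varepsilon$. Choose $m\ge m_{s^*}$ for all its successful records $t=s^*w$. Choose a constraint $\hat g$ such that every $y$ obeying it uses only slots earlier than those of $\Pi$, and makes each $wy$ obey $f_{s^*}$.

For a successful $t$ and a finite assignment $v$ extending $u_{s^*}$, consider the map
$$(y,c)\mapsto(ty,\ c\text{ overwritten by }v).$$
It is continuous and open from $[\emptyset,\hat g]\times\mathbb C$ into $[s^*,f_{s^*}]\times[u_{s^*}]$. So the preimage of $E_m$ is comeagre. There are countably many such maps, and hence there is a point $(y^\circ,c^\circ)$ with the following property:

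> (5) $(ty^\circ,c)\in E_m$ whenever $t$ is successful, $c$ extends $u_{s^*}$, and $c$ differs from $c^\circ$ in only finitely many windows.

Put $Z=Z^m$. By continuity at time $0$, we can choose $N$, larger than all slot numbers in $\Pi$, such that
$$E_{P_{y^\circ,c^\circ}}[Z_{2^{-N}}\wedge1]\le x+\varepsilon.$$

Define a law $P$ in three stages.

1. Up to time $2^{-N}$, follow $P_{y^\circ,c^\circ}$.
2. Play the finitely many remaining windows prescribed by $y^\circ$, with their prescribed outcomes. Choose their schedules successively by Lemma 6.1, with total error at most $\varepsilon$.
3. Run $\Pi$. Choose the schedule of each rescue by Lemma 6.1 with error $\varepsilon/N$, applied to the conditional law given the outcomes so far.

During fair windows $Z\wedge1$ is a supermartingale, and there are at most $N$ rescues. Therefore $E_P[Z_1\wedge1]\le x+3\varepsilon$.

Conditionally on the record $t$, the law $P$ equals $P_{ty^\circ,c}$ for some finite modification $c$ of $c^\circ$. If $t$ is successful, we may take $c$ to extend $u_{s^*}$. Indeed, each window on which $u_{s^*}$ is defined was either played with the prescribed schedule or not played at all. By (5),
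$$E_P[Z_1\wedge1]\ge(1-\varepsilon)^2.\qquad∎$$

### 6.4 Proof of (c)

Let $q(\omega)$ be the upper limit of the dyadic quadratic sums of $\omega$ on $[0,\frac12]$, set to $0$ if it is infinite. Let $U\subset(0,\infty)\times\Omega$ be a universal analytic set, so that every analytic subset of $\Omega$ is a section $U_x$. The set
$$C=\{(x,\omega)\notin U:\ q(\omega)=x>0,\ \omega\text{ is not constant on }[\tfrac12,1]\}$$
is coanalytic. By Kondô's theorem [Kec, 36.14], it has a coanalytic subset $C^*$ containing exactly one point of each nonempty section $C_x$. Put $A''=\{\omega:(q(\omega),\omega)\in C^*\}$.

Given the path on $[0,\frac12]$, the set $A''$ contains at most one continuation, and that continuation is not constant. A continuous local martingale gives no mass to a single nonconstant path. Hence $A''$ is polar.

Suppose $V_\infty(A'')<1$. Then $A''\subset B$ for some Borel set $B$ with $\mathcal E(B)<1$. Write $B=U_x$. Brownian motion scaled so that $q=x$ gives $B$ probability less than one, so $C_x\ne\emptyset$. Then $A''$ contains a path outside $B$, a contradiction. ∎

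## 7. Proof of Theorem 3

Doob's inequality and Fatou's lemma give $V_\mu(G)\ge\sup_{\mathcal M_\mu}E_QG$. We prove the converse under (I), using two standard facts.

- Strassen's theorem [St]: let $\nu,\nu'$ be finite measures of equal mass with finite first moments. If $\nu(\varphi)\le\nu'(\varphi)$ for all convex Lipschitz $\varphi$, then some martingale kernel takes $\nu$ to $\nu'$.
- A martingale kernel can be realised by a continuous martingale on any nondegenerate time interval. Represent it as the law of $f(x,B_1)$, with $B$ a Brownian motion, and take conditional expectations.

### 7.1 Killed martingales

Note that $0\in O$. Fix a compact convex set $D\subset O$ with $0$ in its interior. Let $\Omega_D$ be the set of paths with values in $D$.

A *killed martingale* is a pair $(X,\zeta)$ on some filtered probability space. Here $X$ is a continuous $D$-valued martingale with $X_0=0$, $\zeta$ is a stopping time with values in $[0,1]\cup\{\infty\}$, and $X=X^\zeta$. We regard $\infty$ as an isolated point.

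Write $\Delta_i\varphi(\omega)=\varphi(\omega_{t_i})-\varphi(\omega_{t_{i-1}})$. For convex $\varphi$, optional stopping shows that killing earlier cannot increase $E\Delta_i\varphi(X)$.

**Lemma 7.1.** Let $(X,\zeta)$ be a killed martingale, and put $\lambda_i=P(X_{t_i}\in\cdot,\ \zeta>t_i)$. Suppose that for all $i\ge1$ and all convex Lipschitz $\varphi$,
$$\lambda_i\le\mu_i,\qquad E\Delta_i\varphi(X)\le(\mu_i-\mu_{i-1})(\varphi).$$
Then $E[G(X)1_{\zeta=\infty}]\le\sup_{\mathcal M_\mu}E_QG$ for every Borel $G:\Omega\to[0,1]$.

*Proof.* The hypotheses survive earlier killing. We first arrange that $\zeta\notin\{t_1,\dots,t_p\}$.

Let $(\mathcal G_t)$ be the filtration. Put $E_i=\{\zeta=t_i\}$ and $q_i=P(E_i\mid\mathcal G_{t_i-})$. Take uniform variables $\upsilon_i$, independent of each other and of everything else. Set $U_i=q_i\upsilon_i$ on $E_i$, and $U_i=q_i+(1-q_i)\upsilon_i$ off $E_i$. Then $U_i$ is uniform and independent of $\mathcal G_{t_i-}\vee\sigma(\upsilon_1,\dots,\upsilon_{i-1})$, and $E_i=\{U_i<q_i\}$ almost surely.

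Enlarge the filtration by revealing $U_i$ at time $t_{i-1}$. The path $X^{t_i}$ is $\mathcal G_{t_i-}$-measurable, so $X$ remains a martingale. In the new filtration, $E_i$ is measurable strictly before $t_i$.

Along a fixed sequence of times increasing strictly to $t_i$, kill as soon as the conditional probability of $E_i$ exceeds $1-\eta$. By Lévy's theorem this happens almost surely on $E_i$. It happens off $E_i$ with probability at most $\eta$. Doing this for every $i$ lowers $E[G(X)1_{\zeta=\infty}]$ by at most $p\eta$, and $\eta$ is arbitrary.

Now we continue the killed paths, period by period. Suppose a continuous martingale $\tilde X$ has been built up to $t_{i-1}$, with the right marginals and equal to $X$ up to $\zeta$. Let $\nu$ be the law of its position at time $\zeta\vee t_{i-1}$, restricted to $\{\zeta<t_i\}$. For convex Lipschitz $\varphi$,
$$\nu(\varphi)=\mu_{i-1}(\varphi)+E\Delta_i\varphi(X)-\lambda_i(\varphi)\le(\mu_i-\lambda_i)(\varphi).$$
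Strassen's theorem gives a martingale kernel from $\nu$ to $\mu_i-\lambda_i$. On $\{\zeta<t_i\}$, realise it on $[\zeta\vee t_{i-1},t_i]$ with a fresh Brownian motion.

The final process has its law in $\mathcal M_\mu$, and equals $X$ on $\{\zeta=\infty\}$. ∎

### 7.2 The static portfolio

Consider triples $\theta=(c,h,\varphi)$. Here $c\ge0$, the $h_i\ge0$ are bounded Borel functions, and the $\varphi_i$ are convex Lipschitz functions on $\mathbb R^d$. Put
$$P_\theta(\omega,\zeta)=c+\sum_ih_i(\omega_{t_i})1_{\zeta>t_i}+\sum_i\Delta_i\varphi_i(\omega),$$
$$\operatorname{cost}\theta=c+\sum_i\mu_i(h_i)+\sum_i(\mu_i-\mu_{i-1})(\varphi_i).$$
Every term of the cost is nonnegative.

Let $G:\Omega_D\to[0,1]$ be upper semianalytic. Say that $\theta$ *covers* $G$ if
$$E[G(X)1_{\zeta=\infty}]\le EP_\theta(X,\zeta)$$
for every killed martingale. Let $\Psi(G)$ be the infimum of the costs of such $\theta$.

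**Lemma 7.2.** $\Psi$ is continuous along increasing sequences.

*Proof.* First, if $\theta$ covers $G$, it still does so when each $h_i$ is replaced by $h_i\wedge1$. Given $(X,\zeta)$, kill it in addition at the first $t_i<\zeta$ with $h_i(X_{t_i})>1$, and apply the covering inequality to the new pair. The extra killing loses at most $1$ of the payoff. This is paid for by the term $h_i(X_{t_i})\wedge1=1$ of the original pair.

Let $G_k\uparrow G$. Let $\theta^k$ cover $G_k$, with cost less than $x$ and $h^k_i\le1$.

Fix $i$. The functions $J_k(z)=\pi_i(z,\varphi^k_i)-\varphi^k_i(z)$ are nonnegative, with $\mu_{i-1}$-integrals at most $x$. By Fatou's lemma there is a point $z$ as in (I) at which $J_k(z)$ is bounded along a subsequence. Subtract from $\varphi^k_i$ a supporting affine function at $z$. This affects neither the cost nor the covering property. Now $\varphi^k_i\ge0$, and the integrals $\pi_i(z,\varphi^k_i)$ are bounded.

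Let $D'\subset O$ be compact. By (I) and compactness, the open half-spaces whose boundaries meet $D'$ have $\pi_i(z,\cdot)$-mass bounded away from zero. A convex function $\varphi$ is at least $\varphi(y)$ on some half-space through $y$. So the $\varphi^k_i$ are uniformly bounded on $D'$. By convexity they are equi-Lipschitz on $D$.

Pass to a subsequence along which each $\varphi^k_i$ converges uniformly on $D$, and the numbers $c^k$ and $(\mu_i-\mu_{i-1})(\varphi^k_i)$ converge. For large $k_0$ and all $k\ge k_0$, the triple $(c^{k_0}+\varepsilon,h^k,\varphi^{k_0})$ covers $G_k$ and costs at most $x+2\varepsilon$.

By Mazur's lemma, we can replace $h^k$ by convex combinations of $h^k,h^{k+1},\dots$ so that each $h_i^k$ converges $\mu_i$-almost everywhere. Put $h_i=\limsup_kh^k_i$. By the reverse Fatou lemma, $(c^{k_0}+\varepsilon,h,\varphi^{k_0})$ covers $G$. By dominated convergence it costs at most $x+2\varepsilon$. ∎

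**Lemma 7.3.** For upper semianalytic $G:\Omega\to[0,1]$, we have $\Psi(G|_{\Omega_D})\le\sup_{\mathcal M_\mu}E_QG$.

*Proof.* Let $x$ exceed the right side. Let $B\subset\Omega_D\times[0,1]$ be nonempty and compact, with $G_B\le G$. By Lemmas 2.1 and 7.2, it suffices to find an open $U\supset B$ with $\Psi(G_U)\le x$.

The set
$$\hat K=\{(\omega^\zeta,\zeta):\ (\omega,r)\in B,\ \zeta\in[0,1]\cup\{\infty\}\}$$
is compact. Apply the minimax theorem to
$$E_P[G_B1_{\zeta=\infty}-P_\theta-Z_1]+\operatorname{cost}\theta.$$
Here $P$ is a probability on $\hat K$, $Z\in\mathcal H$, and $\theta$ has continuous $h_i$. The integrand is upper semicontinuous, because $\{\zeta>t_i\}$ is open.

If the infimum over $(\theta,Z)$ is finite, then $S$ is a $P$-martingale. Since $S$ is constant after $\zeta$, it remains one when $1_{\zeta\le t}$ is added to the filtration. Finiteness also forces the hypotheses of Lemma 7.1. So the minimax value is less than $x$.

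After adjusting the constant $c$, we obtain $\theta$ of cost $x$, $Z\in\mathcal H$ and $\kappa>0$ such that
$$W_\zeta(\omega):=P_\theta(\omega^\zeta,\zeta)+Z_{\zeta\wedge1}(\omega)\ge r1_{\zeta=\infty}+\kappa$$
for all $(\omega,r)\in B$ and all $\zeta$. Taking $\zeta=0$ shows that $c>0$.

The function $W$ is continuous in $\omega$, uniformly in $\zeta$. Hence
$$U=\{(\omega,r):\ \inf_{t\le1}W_t(\omega)>0,\ \ W_\infty(\omega)>r\}$$
is an open neighbourhood of $B$.

Let $(X,\zeta)$ be a killed martingale. The process $W_t(X)$ is continuous, except for upward jumps just after the times $t_i$. Let $\zeta'$ be the minimum of $\zeta$ and its first zero. Then $G_U(X)1_{\zeta=\infty}\le W_{\zeta'}(X)$, and
$$EW_{\zeta'}(X)=EP_\theta(X^{\zeta'},\zeta')\le EP_\theta(X,\zeta).$$
So $\theta$ covers $G_U$. ∎

### 7.3 The pathwise hedge

For convex Lipschitz $\varphi$, a Borel subgradient $\nabla\varphi$, and a stopping time $\sigma\le t$,
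$$\varphi(S_\sigma)\le\varphi(S_t)-\nabla\varphi(S_\sigma)\cdot(S_t-S_\sigma).\tag{6}$$
The right side is a static position plus an admissible simple gain.

**Bounded claims.** We may assume $0\le G\le1$. Let $v=\sup_{\mathcal M_\mu}E_QG$. Let $\gamma$ be the Minkowski functional of $O$, so that $O=\{\gamma<1\}$. Put
$$D=\{|x|\le R,\ \gamma(x)\le1-\eta\},\qquad\psi(x)=\Big(\frac{2|x|}R-1\Big)^++\frac{(\gamma(x)-1+2\eta)^+}\eta .$$
The function $\psi$ is convex and Lipschitz, and $\psi\ge1$ on $\partial D$. Since $\mu_p(O)=1$, we have $\mu_p(\psi)<\varepsilon$ for large $R$ and small $\eta$.

By Lemma 7.3, some $\theta$ of cost less than $v+\varepsilon$ covers $G|_{\Omega_D}$. Let $\tau\in[0,1]\cup\{\infty\}$ be the hitting time of $\partial D$. Under each $Q\in\mathcal M$, the pair $(S^\tau,\tau)$ is a killed martingale. So the bounded upper semianalytic function
$$F=G1_{\tau=\infty}-P_\theta(S^\tau,\tau)$$
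satisfies $\mathcal E(F)\le0$. Theorem 1, applied to $F$ plus a constant, gives $V_\mu(F)\le0$. On every path,
$$G\le F+P_\theta(S^\tau,\tau)+\psi(S_{\tau\wedge1}).$$
Apply (6) to $\varphi_i$ with $\sigma=(\tau\vee t_{i-1})\wedge t_i$ and $t=t_i$. Apply it also to $\psi$ with $\sigma=\tau\wedge1$ and $t=1$. Since $V_\mu$ is subadditive, we get $V_\mu(G)\le v+2\varepsilon$.

**Unbounded claims.** Let $T_J=\|S\|^\alpha1_{\|S\|\ge2^J}$. Let $\sigma_j$ be the first time that $|S|=2^j$, capped at $1$. Put $\psi_j(x)=2^{(j+1)\alpha}(2^{1-j}|x|-1)^+$. Then
$$T_J\le\sum_{j\ge J}\psi_j(S_{\sigma_j}),\qquad\sum_{j\ge J}\psi_j(x)\le C_\alpha|x|^\alpha1_{|x|>2^{J-1}} .$$
Apply (6) to each term. There are finitely many trades on each path, and their total size up to time $t$ is at most $C_\alpha\|S^t\|^{\alpha-1}$. So the hedge is admissible, and $V_\mu(T_J)\to0$. By weak duality, $\sup_{\mathcal M_\mu}E_QT_J\to0$ as well.

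The claim $G$ differs from the bounded claim $G1_{\|S\|<2^J}$ by at most $2CT_J$. This proves the duality.

### 7.4 Necessity for one maturity

Let $p=1$ and $\mu_1(\partial C_\mu)>0$. Let $G$ be the indicator of the open set of paths that leave $C_\mu$. Then $E_QG=0$ for all $Q\in\mathcal M_\mu$.

For small $\delta>0$, define a martingale law $Q_\delta$ as follows. At time $\frac12$, reach a point $X$ with law $\mu_1$. Then, for each coordinate vector $e$ in turn, move along the line $X+\mathbb Re$ as a time-changed Brownian motion, successively to $X+\delta e$, to $X-\delta e$, and back to $X$. Stop for good if the distance from $X$ ever reaches $1$.

All these visits are completed with probability $1-O(\delta)$, independently of $X$. If $X\in\partial C_\mu$, one of the points $X\pm\delta e$ lies outside $C_\mu$. Hence
$$\liminf_{\delta\to0}E_{Q_\delta}G\ge\mu_1(\partial C_\mu).$$
On the other hand, $E_{Q_\delta}g(S_1)\to\mu_1(g)$ for every permitted static position $g$. Every superhedge satisfies $E_{Q_\delta}G\le E_{Q_\delta}g(S_1)$. Therefore $V_\mu(G)\ge\mu_1(\partial C_\mu)>0$. ∎

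## References

[BCHPP] M. Beiglböck, A. Cox, M. Huesmann, N. Perkowski, D. Prömel, *Pathwise superreplication via Vovk's outer measure*, Finance Stoch. 21 (2017).

[BD] J. Baumgartner, P. Dordal, *Adjoining dominating functions*, J. Symbolic Logic 50 (1985).

[BKN] D. Bartl, M. Kupper, A. Neufeld, *Pathwise superhedging on prediction sets*, Finance Stoch. 24 (2020); arXiv:1711.02764.

[BKPT] D. Bartl, M. Kupper, D. Prömel, L. Tangpi, *Duality for pathwise superhedging in continuous time*, Finance Stoch. 23 (2019); arXiv:1705.02933.

[BNT] M. Beiglböck, M. Nutz, N. Touzi, *Complete duality for martingale optimal transport on the line*, Ann. Probab. 45 (2017); arXiv:1507.00671.

[CKPS] P. Cheridito, M. Kiiski, D. Prömel, H. M. Soner, *Martingale optimal transport duality*, Math. Ann. 379 (2021); arXiv:1904.04644.

[DS] Y. Dolinsky, H. M. Soner, *Martingale optimal transport and robust hedging in continuous time*, Probab. Theory Related Fields 160 (2014).

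[DS2] Y. Dolinsky, H. M. Soner, *Martingale optimal transport in the Skorokhod space*, Stochastic Process. Appl. 125 (2015).

[DT] H. De March, N. Touzi, *Irreducible convex paving for decomposition of multidimensional martingale transport plans*, Ann. Probab. 47 (2019); arXiv:1702.08298.

[HO] Z. Hou, J. Obłój, *Robust pricing–hedging dualities in continuous time*, Finance Stoch. 22 (2018).

[Kec] A. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[Kel] H. Kellerer, *Duality theorems for marginal problems*, Z. Wahrsch. Verw. Gebiete 67 (1984).

[NN] A. Neufeld, M. Nutz, *Superreplication under volatility uncertainty for measurable claims*, Electron. J. Probab. 18 (2013).

[PP] N. Perkowski, D. Prömel, *Pathwise stochastic integrals for model free finance*, Bernoulli 22 (2016).

[Si] M. Sion, *On general minimax theorems*, Pacific J. Math. 8 (1958).

[St] V. Strassen, *The existence of probability measures with given marginals*, Ann. Math. Statist. 36 (1965).

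[V1] V. Vovk, *Continuous-time trading and the emergence of probability*, Finance Stoch. 16 (2012); arXiv:0904.4364.

[V2] V. Vovk, *Another example of duality between game-theoretic and measure-theoretic probability*, arXiv:1608.02706.

[VS] V. Vovk, G. Shafer, *Towards a probability-free theory of continuous martingales*, arXiv:1703.08715.
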